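\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{A free basis for the Torelli group in genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Torelli group, separating twist, complex of cycles}

\begin{abstract}
By a theorem of Mess, the Torelli group of the closed orientable surface of genus $2$ is free of infinite rank. Hatcher and Margalit recorded the problem of finding an explicit basis. We prove that one gets a basis by twisting along one separating curve for each splitting of homology, provided each curve crosses a fixed system of three curves as little as possible. We also list such curves by a formula. The main step is to show that a separating curve crossing a fixed nonseparating curve minimally determines a monotone path in the tree of cycles.
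\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed oriented surface of genus $2$ and let $H=H_1(S;\Z)$. The \emph{Torelli group} $\I$ consists of the mapping classes of $S$ that induce the identity on $H$. By a curve we mean an essential simple closed curve, usually taken up to isotopy, and we write $T_a$ for the Dehn twist along a curve $a$.

A separating curve $\delta$ cuts $S$ into two one-holed tori. Their homology groups give a decomposition $H=E_1\oplus E_2$ into two subgroups of rank $2$ that are orthogonal for the intersection form. We call such a decomposition, with the summands unordered, a \emph{splitting}. Every splitting is induced by infinitely many curves, and these form one orbit of $\I$. The twist $T_\delta$ lies in $\I$.

McCullough and Miller \cite{mm} showed that $\I$ is not finitely generated, and Mess \cite{mess} then determined its structure.

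\begin{theorem}[Mess]\label{mess}
The group $\I$ is free, and it has a basis consisting of one separating twist for each splitting.
\end{theorem}

The theorem does not say which curve to take for a given splitting, and the choice matters. If $f$ and $g$ are two twists in such a basis, then $gfg^{-1}$ and $fgf^{-1}$ are twists for the same two splittings. The set obtained by substituting them for $f$ and $g$ no longer generates. To see this, send $f$ and $g$ to distinct transpositions in the symmetric group on three letters and kill the other basis elements. The lack of an explicit basis is noted by Putman \cite{putman}, and finding one is stated as an open problem near the end of \cite{hm}. In this paper we solve the problem.

Fix an oriented nonseparating curve $c$, and two curves $d_1,d_2$ that are disjoint from $c$ and cross each other once. Call a separating curve $\delta$ \emph{minimal} if the following two conditions hold.
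\begin{enumerate}
\item No curve inducing the same splitting has smaller geometric intersection number with $c$.
\item If $\delta$ is disjoint from $c$, then no curve disjoint from $c$ and inducing the same splitting has smaller total intersection number with $d_1$ and $d_2$.
\end{enumerate}

\begin{theorem}\label{main}
Choose one minimal curve for each splitting, in any way. The twists along the chosen curves form a free basis for $\I$.
\end{theorem}

The number in condition (1) can be read off from homology. Let $x=[c]$. Given a splitting, write $x=p\alpha+q\beta$ with $\alpha\in E_1$ and $\beta\in E_2$ primitive and $p,q\ge0$. We call $w=p+q$ the \emph{weight} of the splitting, and of any curve inducing it. We will see that a minimal curve of weight $w$ meets $c$ in exactly $2(w-1)$ points.

Here is one explicit choice. Let $\Sigma$ be the torus $\R^2/\Z^2$ with a small open disk about $0$ removed, and regard $S$ as the double $\Sigma^+\cup\Sigma^-$ of $\Sigma$. For a primitive vector $u\in\Z^2$, the segment from $0$ to $u$ gives an arc in $\Sigma$, also called $u$. Its double is an oriented curve $D(u)$. We take $c=D(1,1)$ and $d_1=D(1,0)$, and we take $d_2$ to be a closed geodesic of slope $1$ in $\Sigma^+$. The basis involves two families of curves.

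For the first family, cut $S$ along $c$ and collapse the two boundary circles to points $P$ and $Q$. Identify the resulting torus with $\R^2/\Z^2$ so that $d_1\cup d_2$ is the image of the integer grid. Place $P$ and $Q$ in the unit square so that $1$ and the two coordinates of $P-Q$ are linearly independent over $\Q$. For $(i,j)\in\Z^2$, the segment from $Q$ to $P+(i,j)$ has irrational slope, so it projects to an embedded arc. Let $\delta_{i,j}$ be the boundary of a neighborhood of this arc, regarded as a curve in $S$.

For the second family, let $(u,v)$ be a basis of $\Z^2$ with determinant $1$. The arcs $u$ and $v$ cut $\Sigma$ into an octagon, four of whose sides lie in $\partial\Sigma$. Take two arcs in $\Sigma^+$ parallel to $v$, one on each side of $v$, and two arcs in $\Sigma^-$ parallel to $u$, one on each side of $u$. Joining their ends along the four sides in $\partial\Sigma$ gives a curve $\delta(u,v)$. If $u+v=(s,t)$, put
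\[
\tau(u,v)=T_{D(1,0)}^{\,s(s-t)}\;T_{D(0,1)}^{\,t(t-s)}\;T_{c}^{\,st}.
\]
Finally, for each $r\in\Q\cup\{\infty\}$ let $h_r$ be a word in $T_{d_1}$ and $T_{d_2}$ that takes $d_1$ to the curve of slope $r$ in a neighborhood of $d_1\cup d_2$. The continued fraction expansion of $r$ provides such a word. We take $h_r=1$ when $r$ is the slope of $d_1$.

\begin{theorem}\label{explicit}
The group $\I$ is freely generated by the twists along the curves
\[
\delta_{i,j}\qquad\text{and}\qquad h_r\,\tau(u,v)^n\bigl(\delta(u,v)\bigr).
\]
Here $i,j,n$ range over $\Z$, the slope $r$ ranges over $\Q\cup\{\infty\}$, and $(u,v)$ ranges over the bases of $\Z^2$ of determinant $1$ in which $(1,1)$ has both coordinates positive.
\end{theorem}

These bases are adapted to some natural subgroups of $\I$, which therefore turn out to be free factors.

\begin{theorem}\label{filtration}
For each $N\ge0$, the subgroup generated by the twists along all separating curves that meet $c$ at most $2N$ times is a free factor of $\I$. In any basis from Theorem~\ref{main}, it is generated by the twists of weight at most $N+1$.
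\end{theorem}

\begin{cor}\label{handlebody}
The elements of $\I$ that extend over the handlebody $\Sigma\times[0,1]$ bounded by $S$ form a free factor of $\I$. It is freely generated by the twists along the curves $\delta_{i,j}$ and $\tau(u,v)^n(\delta(u,v))$ of Theorem~\ref{explicit}.
\end{cor}

There are two earlier approaches to Theorem~\ref{mess}, and we build on the second.

\medskip\noindent
\emph{Periods: Mess 1992.} The period map identifies Torelli space with the complement in the Siegel upper half space of a family of disjoint divisors, one for each splitting. Morse theory then gives a basis for the fundamental group consisting of loops around these divisors. To name the corresponding curves one would have to lift paths in Siegel space to families of marked surfaces.

\medskip\noindent
\emph{Cycles: Bestvina--Bux--Margalit 2010.} The paper \cite{bbm} lets $\I$ act on a tree whose points are weighted multicurves representing $x$. This exhibits $\I$ as a free product of vertex stabilizers, each of which is free on separating twists. We use the version of this argument in \cite[\S5]{hm}, where the tree carries a height function. A basis obtained in this way depends on compatible choices of infinitely many vertices, and on a basis for each of their stabilizers.

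\medskip\noindent
\emph{Minimal curves.} Our observation is that minimality makes these choices for us, up to changes that do not affect generation. We surger $c$ along arcs of $\delta$ until it is disjoint from $\delta$. Surgery is a standard source of paths in complexes of homologous multicurves; see for example \cite{irmer}. Counting components shows that when $\delta$ is minimal, every surgery must raise the height. This allows an induction on height in which each twist is needed only up to conjugation by twists of smaller weight.

\medskip\noindent
\emph{Outline of the paper.} Section~\ref{sec:tree} describes the tree of cycles and its vertex stabilizers. Section~\ref{sec:minimal} contains the surgery argument and shows that the curves in the second family above are minimal. Section~\ref{sec:curve} treats curves disjoint from $c$. In Section~\ref{sec:fold} we combine these results to prove the statements above.

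\section{The tree of cycles}\label{sec:tree}

An oriented multicurve is \emph{reduced} if no nonempty union of its components is null-homologous. Let $\B$ be the space of positive real linear combinations $\sum k_ic_i$ that represent $x$, where the $c_i$ form a reduced multicurve. Let $W\colon\B\to\R$ be the function $\sum k_i$. The group $\I$ acts on $\B$ and preserves $W$. We use the following facts from \cite[\S\S2,\,5]{hm}, which go back to \cite{bbm}.

The space $\B$ is a tree. A vertex is either a single curve in the class $x$, or a sum $pa+qb$ where $a$ and $b$ are disjoint curves with connected complement and $p,q$ are positive integers. Every edge has the form
\[
\{\,(p-s)a+(q-s)b+sk \;:\; 0\le s\le\min(p,q)\,\},
\]
where $k$ is a curve disjoint from $a$ and $b$ with $[k]=[a]+[b]$. On this edge $W=p+q-s$. Thus each edge has an \emph{upper} vertex $pa+qb$ and a \emph{lower} vertex. We say that the edge \emph{descends} from $pa+qb$ and is \emph{given by} $k$.

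The \emph{type} of a vertex or an edge is the set of homology classes of its curves. The type of the upper vertex of an edge determines the type of the edge, and hence the type of the lower vertex.

We will use several times the action of twists on homology. If $L\subset H$ is a rank $2$ summand on which the intersection form vanishes, the symplectic automorphisms of $H$ fixing $L$ pointwise form a group isomorphic to the group of symmetric tensors in $L\otimes L$. The twist along a curve with class $y\in L$ corresponds to $y\otimes y$. If $y,z$ is a basis of $L$, then the tensor squares of $y$, $z$ and $y+z$ form a basis for the symmetric tensors.

\begin{lemma}\label{types}
Two edges of $\B$ of the same type lie in the same orbit of $\I$.
\end{lemma}

\begin{proof}
Let the edges have curves $a,b,k$ and $a',b',k'$, labeled so that corresponding curves are homologous. Each triple cuts $S$ into two pairs of pants, so some mapping class takes the first oriented triple to the second. This mapping class fixes $[a]$ and $[b]$. It therefore acts on $H$ in the same way as a product of twists along $a$, $b$ and $k$. Precomposing with the inverse of that product gives the required element of $\I$.
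\end{proof}

Write $\I_v$ for the stabilizer in $\I$ of a vertex $v$. The next lemma is a form of the calculation of vertex stabilizers in \cite{bbm} and \cite{hm}.

\begin{lemma}\label{vertex}
Let $v=pa+qb$ be a vertex and let $k$ give an edge descending from $v$. Consider the separating curves that are disjoint from $a\cup b$ and meet $k$ twice.
\begin{enumerate}
\item They form a single orbit of the cyclic group generated by $T_k$.
\item They induce each splitting with $[a]\in E_1$ and $[b]\in E_2$ exactly once.
\item The twists along them generate $\I_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cutting along $a\cup b$ gives a four-holed sphere, in which curves are classified by their slopes. The parities of the numerator and denominator of a slope record how the curve groups the four boundary circles into pairs. A curve separates $S$ exactly when it pairs the two copies of $a$. Choose coordinates in which $k$ has slope $0/1$ and the separating curves have slopes congruent to $1/0$ modulo $2$. The separating curves meeting $k$ twice then have slopes $1/2n$ for $n\in\Z$. These are the curves $T_k^n(\delta)$, where $\delta$ has slope $1/0$. This proves (1).

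Let $[a],a^*$ and $[b],b^*$ be symplectic bases for the two summands of the splitting induced by $\delta$. In any splitting as in (2), the summand $E_1$ contains $[a]$ and is orthogonal to $[b]$. So it is spanned by $[a]$ and $a^*+n[b]$ for a unique integer $n$, and every $n$ occurs. The twist $T_k$ changes $n$ by $1$ or $-1$, the sign being independent of $n$. This proves (2).

An element of $\I_v$ preserves each of the oriented curves $a$ and $b$. The group of all mapping classes with this property is generated by $T_a$, $T_b$, $T_k$ and $T_\delta$, and the first two are central; see \cite[Ch.~3]{fm}. Each of its elements is thus a product of conjugates $T_k^nT_\delta^{\pm1}T_k^{-n}$, multiplied by some $T_a^iT_b^jT_k^l$. The last factor acts trivially on $H$ only if $i=j=l=0$. This proves (3).
\end{proof}

\section{Minimal curves}\label{sec:minimal}

A separating curve $\delta$ determines a vertex $v(\delta)$ of $\B$. To define it, write $x=p\alpha+q\beta$ as in the introduction. A primitive homology class in a one-holed torus contains a unique oriented curve. Let $a$ and $b$ be the curves representing $\alpha$ and $\beta$ on the two sides of $\delta$, and put $v(\delta)=pa+qb$, omitting a term with coefficient zero. Then $W(v(\delta))$ is the weight of $\delta$, and $T_\delta$ fixes $v(\delta)$.

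Call a vertex \emph{visible} if it is joined to $c$ by a path along which $W$ decreases as one moves toward $c$. The only visible vertex with $W=1$ is $c$ itself.

\begin{prop}\label{surgery}
Let $\delta$ be a separating curve of weight $w$ that meets $c$ transversely in $2N$ points.
\begin{enumerate}
\item We have $N\ge w-1$.
\item There is a path in $\B$ from $c$ to $v(\delta)$ on which $W\le N+1$.
\item If $N=w-1>0$, then $v(\delta)$ is visible. Moreover, the first edge of the descending path from $v(\delta)$ to $c$ is given by a curve that meets $\delta$ twice.
\end{enumerate}
\end{prop}

\begin{proof}
We construct oriented closed $1$-manifolds $c=c_0,c_1,\dots,c_N$ representing $x$, with $c_j$ meeting $\delta$ in $2(N-j)$ points. We allow them to have trivial or parallel components. Suppose $j<N$. The algebraic intersection number of $c_j$ with $\delta$ is zero, so there are two crossings of opposite sign that are adjacent along $\delta$. Let $c_{j+1}$ be the result of surgering $c_j$ along the arc of $\delta$ between them. This respects orientations, removes the two crossings, and changes the number of components by one. In particular $c_j$ has at most $j+1$ components.

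The last term $c_N$ is disjoint from $\delta$, so its two parts represent $p\alpha$ and $q\beta$. Disjoint nonseparating curves in a one-holed torus are parallel. Hence $c_N$ contains at least $p$ parallel copies of $a$ and at least $q$ parallel copies of $b$. This gives $w\le N+1$, which is (1).

For (2), delete null-homologous unions of components from $c_j$ until none are left. What remains is a point $\bar c_j$ of $\B$ with $W(\bar c_j)\le j+1$. We have $\bar c_0=c$ and $\bar c_N=v(\delta)$. Since $c_j$ and $c_{j+1}$ can be made disjoint by an isotopy, $\bar c_j$ and $\bar c_{j+1}$ are supported on a common system of at most three nonseparating curves. If there are at most two curves, their classes are independent and $\bar c_j=\bar c_{j+1}$. If there are three, orient them as the boundary of a pair of pants. The real combinations of these curves that represent $x$ have coefficients $(y_1+s,y_2+s,y_3+s)$, for fixed $y_i$ and variable $s$. Such a combination lies in $\B$ unless its coefficients are all positive or all negative. So the combinations lying in $\B$ form an interval, on which $W=\sum|y_i+s|$ is convex. Thus $\bar c_j$ and $\bar c_{j+1}$ are joined by a path on which $W\le N+1$, and (2) follows.

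Now suppose $N=w-1>0$. Then $c_j$ has exactly $j+1$ components for each $j$, and $c_N$ consists of exactly $p$ copies of $a$ and $q$ copies of $b$, with their given orientations. We claim that each $c_j$ is a point of $\B$, when parallel components are collected into a coefficient. We also claim that $c_j$ is obtained from $c_{j+1}$ by moving down an edge until $W$ has dropped by one.

We prove this by downward induction on $j$. Reversing the surgery shows that $c_j$ is a band sum of two distinct components of $c_{j+1}$, along an arc $\eta$ whose interior is disjoint from $c_{j+1}$. Since orientations are respected, $\eta$ meets both components from the left or both from the right. It therefore does not lie in an annulus between two parallel components, as these are oriented the same way. There are two cases.

Suppose first that $c_{j+1}$ is a vertex. It has at least two components and $x$ is primitive, so it has the form $p'a'+q'b'$ with $p',q'>0$. The arc $\eta$ lies in the complementary four-holed sphere, and it must join a copy of $a'$ to a copy of $b'$. The band sum is a curve $k$ disjoint from $a'\cup b'$ with $[k]=[a']+[b']$. Then $c_j=(p'-1)a'+(q'-1)b'+k$ lies on the edge given by $k$.

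Suppose next that $c_{j+1}$ lies in the interior of an edge with curves $a',b',k$. The arc $\eta$ lies in one of the two complementary pairs of pants. This pair of pants lies on the same side of $a'$ as of $b'$, and on the opposite side of $k$. So $\eta$ again joins $a'$ to $b'$, and the band sum is parallel to $k$. Thus $c_j$ lies one unit further down the same edge.

This proves the claim, so $v(\delta)$ is visible. The first edge of the descending path is given by the band sum of $a$ and $b$ along an arc that crosses $\delta$ once. That band sum meets $\delta$ twice.
\end{proof}

To apply part (3) to minimal curves, we need to know that the bound in part (1) is attained for every splitting.

\begin{prop}\label{attained}
Each splitting of weight $w\ge2$ is induced by exactly one of the curves $h_r\tau(u,v)^n(\delta(u,v))$ listed in Theorem~\ref{explicit}. This curve has geometric intersection number $2(w-1)$ with $c$. Consequently every minimal curve of weight $w$ has this intersection number with $c$.
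\end{prop}

\begin{proof}
The map $u\mapsto[D(u)]$ extends to an isomorphism from $\Z^2$ onto a summand $L_0$ of $H$ on which the intersection form vanishes. Fix $(u,v)$, and write $(1,1)=pu+qv$ with $p,q>0$.

The complement of $D(u)\cup D(v)$ is the union of two octagons, one in $\Sigma^+$ and one in $\Sigma^-$. The curve $\delta(u,v)$ divides this union into two parts. One part consists of the middle of the upper octagon and two strips along the $u$-sides of the lower octagon. The other consists of the middle of the lower octagon and two strips along the $v$-sides of the upper one. So $\delta(u,v)$ separates $S$, with $D(u)$ on one side and $D(v)$ on the other, and its weight is $p+q$.

The arc $(1,1)$ crosses the arc $v$ in $p-1$ points and the arc $u$ in $q-1$ points. Hence $c$ meets $\delta(u,v)$ in $2(p-1)$ points of the interior of $\Sigma^+$, in $2(q-1)$ points of the interior of $\Sigma^-$, and in two points of $\partial\Sigma$. The total is $2(p+q-1)$, and by Proposition~\ref{surgery}(1) this is the geometric intersection number. The mapping classes $h_r$ and $\tau(u,v)$ fix $c$, so they change neither this number nor the weight.

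The same count, with $u+v$ in place of $(1,1)$, shows that $\delta(u,v)$ meets $D(u+v)$ twice. For $e_1=(1,0)$, $e_2=(0,1)$ and $u+v=(s,t)$ we have
\[
(u+v)^{\otimes2}=s(s-t)\,e_1^{\otimes2}+t(t-s)\,e_2^{\otimes2}+st\,(e_1+e_2)^{\otimes2}.
\]
So $\tau(u,v)$ acts on $H$ in the same way as $T_{D(u+v)}$. By Lemma~\ref{vertex}, the curves $\tau(u,v)^n(\delta(u,v))$ for $n\in\Z$ induce each splitting with $[D(u)]\in E_1$ and $[D(v)]\in E_2$ exactly once.

Now take any splitting of weight at least $2$, with $x=p\alpha+q\beta$. The classes $\alpha,\beta$ span a rank $2$ summand $L$ that contains $x$ and lies in $x^\perp$. Such summands correspond to the lines in $x^\perp/\langle x\rangle$, a group with basis $[d_1],[d_2]$. Hence $L=h_r(L_0)$ for a unique $r$. The classes $h_r^{-1}(\alpha)$ and $h_r^{-1}(\beta)$ form a basis of $L_0$ in which $x$ has positive coordinates, and exactly one ordering of this basis has determinant $1$. This determines $(u,v)$, and then $n$ is determined by the preceding paragraph.
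\end{proof}

\section{The stabilizer of a curve}\label{sec:curve}

We turn to splittings of weight $1$, which are those having $x$ in one of the two summands.

\begin{prop}\label{base}
Each splitting of weight $1$ is induced by exactly one of the curves $\delta_{i,j}$, and this curve is minimal. If one minimal curve is chosen for each splitting of weight $1$, then the twists along the chosen curves generate $\I_c$.
\end{prop}

\begin{proof}
Let $F$ be the torus with marked points $P$ and $Q$ obtained from $S$ as in the introduction. We use the description of $\I_c$ in \cite[\S\S4,\,5]{hm}. The natural map from $\I_c$ to the mapping class group of $(F,P,Q)$ is injective. Its image consists of the maps obtained by dragging $Q$ around loops in the commutator subgroup of $\pi_1(F-P,Q)$. We may thus identify $\I_c$ with the fundamental group of the plane $\R^2$ punctured at the lifts of $P$. Let $C_{i,j}$ be the translate of the unit square by $(i,j)$. Each $C_{i,j}$ contains one puncture, and the basepoint is the lift of $Q$ in $C_{0,0}$.

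A separating curve $\delta$ disjoint from $c$ is the boundary of a neighborhood of an arc $\epsilon$ from $Q$ to $P$ in $F$. The lift of $\epsilon$ that starts at the basepoint ends at the puncture in some square $C_{i,j}$. Up to inversion, $T_\delta$ corresponds to the lasso that follows this lift, circles the puncture, and returns.

The summand not containing $x$ in the splitting induced by $\delta$ is spanned by $[d_1]+m_1x$ and $[d_2]+m_2x$. Here $m_1$ and $m_2$ are the algebraic intersection numbers of $\epsilon$ with $d_1$ and $d_2$, up to fixed signs. Every splitting of weight $1$ has this form for unique integers $m_1,m_2$. So these splittings correspond bijectively to the pairs $(i,j)$.

The geometric intersection numbers of $\delta$ with $d_1$ and $d_2$ are twice those of $\epsilon$. Any lift ending in $C_{i,j}$ crosses the grid at least $|i|+|j|$ times, and the straight segment crosses it exactly this often. So $\delta_{i,j}$ is minimal. For any minimal curve, we can isotope $\epsilon$ so that its lift crosses the grid exactly $|i|+|j|$ times. The lift then stays in the rectangle $R_{i,j}$ of squares with opposite corners $C_{0,0}$ and $C_{i,j}$, and it never leaves $C_{i,j}$ after entering it.

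Let $\Gamma_1$ be the group generated by the chosen twists of weight $1$. We show by induction on $|i|+|j|$ that $\Gamma_1$ contains the fundamental group of the punctured rectangle $R_{i,j}$. For $R_{0,0}$ this group is cyclic, generated by the chosen lasso. Otherwise let $R'$ be the union of the squares of $R_{i,j}$ other than $C_{i,j}$. This is either a smaller rectangle, or the union of two smaller rectangles whose intersection is a rectangle containing $C_{0,0}$. By induction and van Kampen's theorem, $\Gamma_1$ contains the fundamental group of the punctured region $R'$. The square $C_{i,j}$ meets $R'$ in an arc. So the fundamental group of the punctured rectangle $R_{i,j}$ is generated by that of $R'$ together with any one lasso whose tail runs in $R'$ and then in $C_{i,j}$, and which circles the puncture of $C_{i,j}$. The chosen lasso is of this kind, which completes the induction.

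Every loop in the punctured plane lies in a union of four rectangles $R_{\pm m,\pm m}$. One more application of van Kampen's theorem gives $\Gamma_1=\I_c$.
\end{proof}

\section{Folding paths in the tree}\label{sec:fold}

Fix a choice of one minimal curve for each splitting. For a vertex $v$ of $\B$, let $L(v)$ be the subgroup of $H$ spanned by the classes of its curves. Let $\Gamma(v)$ be the subgroup of $\I$ generated by the twists along those chosen curves $\delta$ for which
\[
W(v(\delta))\le W(v)\qquad\text{and}\qquad L(v(\delta))\subseteq L(v).
\]
These always include the chosen curves of weight $1$. If an edge descends from $v$ to $y$, then $\Gamma(y)\subseteq\Gamma(v)$.

\begin{lemma}\label{visible}
If $v$ is visible, then $\I_v\subseteq\Gamma(v)$, and every visible vertex of the same type as $v$ lies in the $\Gamma(v)$-orbit of $v$.
\end{lemma}

\begin{proof}
We argue by induction on $W(v)$. If $W(v)=1$, then $v=c$ and the statement follows from Proposition~\ref{base}.

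Suppose $v=pa+qb$, and let $v'$ be a visible vertex of the same type. Let $e$ and $e'$ be the first edges of the descending paths from $v$ and $v'$ to $c$. Their lower vertices $y$ and $y'$ are visible and have the same type. By induction, some $f\in\Gamma(y)$ takes $y'$ to $y$. The edges $f(e')$ and $e$ have the same type, so by Lemma~\ref{types} some $g\in\I$ takes $f(e')$ to $e$. Both edges have lower vertex $y$, so $g\in\I_y$, and hence $g\in\Gamma(y)$ by induction. Thus $gf\in\Gamma(v)$ takes $e'$ to $e$, and in particular takes $v'$ to $v$.

Let $k$ be the curve that gives $e$. Take any splitting with $[a]\in E_1$ and $[b]\in E_2$, and let $\delta$ be the curve chosen for it. The vertex $v(\delta)$ has the same type as $v$, so $T_\delta\in\Gamma(v)$. By Propositions~\ref{attained} and \ref{surgery}(3), this vertex is visible, and the first edge of its descending path is given by a curve meeting $\delta$ twice. Applying the preceding paragraph with $v'=v(\delta)$, we find $\gamma\in\Gamma(v)$ such that $\gamma(\delta)$ is disjoint from $a\cup b$ and meets $k$ twice.

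The curve $\gamma(\delta)$ induces the same splitting as $\delta$, and $T_{\gamma(\delta)}=\gamma T_\delta\gamma^{-1}$ lies in $\Gamma(v)$. By Lemma~\ref{vertex}(2), as the splitting varies we obtain in this way all the separating curves that are disjoint from $a\cup b$ and meet $k$ twice. By Lemma~\ref{vertex}(3), the twists along these curves generate $\I_v$.
\end{proof}

\begin{lemma}\label{fold}
Let $\Gamma$ be a subgroup of $\I$, and suppose that $c$ is joined to a vertex $v$ by an edge path all of whose vertices $y$ satisfy $\Gamma(y)\subseteq\Gamma$. Then some element of $\Gamma$ takes $v$ to a visible vertex, and $\I_v\subseteq\Gamma$.
\end{lemma}

\begin{proof}
We use induction on the length of the path. If $W$ increases along the whole path, then $v$ is already visible. Otherwise, since $W$ attains its minimum at $c$, there is a first vertex $y$ at which $W$ stops increasing and starts to decrease. This vertex is visible, so $\I_y\subseteq\Gamma$ by Lemma~\ref{visible}.

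The two edges of the path at $y$ both descend from $y$, so they have the same type. By Lemma~\ref{types}, some $g\in\I$ takes the outgoing edge to the incoming one, and $g$ necessarily fixes $y$. Apply $g$ to the part of the path after $y$, and cancel the edge that is now traversed twice. This gives a shorter path from $c$ to $g(v)$. The group $\Gamma(z)$ depends only on the type of the vertex $z$, so the new path satisfies the same hypothesis.

By induction we obtain $\gamma\in\Gamma$ with $\gamma(v)$ visible. Lemma~\ref{visible} then gives $\I_v=\gamma^{-1}\I_{\gamma(v)}\gamma\subseteq\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and \ref{explicit}]
Let $\Gamma$ be the group generated by all the chosen twists, and let $f\in\I$. Since $\B$ is connected, Lemma~\ref{fold} gives $\gamma\in\Gamma$ such that $\gamma f(c)$ is visible. This vertex has $W=1$, so it is $c$. Then $\gamma f\in\I_c\subseteq\Gamma$, and so $\Gamma=\I$.

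Twists along curves inducing the same splitting are conjugate in $\I$. By Theorem~\ref{mess}, the chosen twists therefore map to a basis for the abelianization of $\I$. Any $m$ of them generate a free group, being a subgroup of $\I$, and this group maps onto $\Z^m$, so it has rank $m$. A generating set of size $m$ in a free group of rank $m$ is a basis. Hence the chosen twists satisfy no nontrivial relation, which proves Theorem~\ref{main}.

By Propositions~\ref{attained} and \ref{base}, the list in Theorem~\ref{explicit} consists of one minimal curve for each splitting. So Theorem~\ref{explicit} is a special case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{filtration}]
Let $\Gamma$ be generated by the chosen twists of weight at most $N+1$. The corresponding curves meet $c$ at most $2N$ times, by Propositions~\ref{attained} and \ref{base}.

Conversely, let $\delta$ be a separating curve meeting $c$ at most $2N$ times. By Proposition~\ref{surgery}(2), there is a path from $c$ to $v(\delta)$ on which $W\le N+1$. As $\B$ is a tree, this path contains an edge path with the same endpoints. Lemma~\ref{fold} gives $T_\delta\in\I_{v(\delta)}\subseteq\Gamma$. Since $\Gamma$ is generated by part of a basis, it is a free factor.
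\end{proof}

\begin{proof}[Proof of Corollary~\ref{handlebody}]
Let $V=\Sigma\times[0,1]$, and let $\Gamma$ be generated by the twists named in the corollary. For the basis of Theorem~\ref{explicit}, these are the twists along the chosen curves $\delta$ with $L(v(\delta))\subseteq L_0$.

Each curve $D(u)$ bounds a disk in $V$, and $L_0$ is the kernel of $H\to H_1(V;\Z)$. The curve $\delta_{i,j}$ is inessential in the boundary of the solid torus obtained by cutting $V$ along the disk bounded by $c$. The curve $\delta(u,v)$ lies in the boundary of the ball obtained by cutting $V$ along the disks bounded by $D(u)$ and $D(v)$. So both bound disks in $V$. Since $\tau(u,v)$ is a product of twists along boundaries of disks, it follows that every element of $\Gamma$ extends over $V$.

Conversely, suppose $f\in\I$ extends over $V$. The curve $\delta=f(\delta_{0,0})$ bounds a disk $\Delta$ in $V$, and $v(\delta)=f(c)$. We carry out the surgeries in the proof of Proposition~\ref{surgery}, choosing the arcs as follows. Suppose the components of $c_j$ bound disjoint disks in $V$. We may assume these meet $\Delta$ only in arcs. An arc that is outermost in $\Delta$ cuts off an arc of $\delta$ joining two adjacent crossings of opposite sign. Surger along this arc of $\delta$. Then the components of $c_{j+1}$ again bound disjoint disks.

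All the curves occurring on the resulting path from $c$ to $f(c)$ thus have their classes in $L_0$. By Lemma~\ref{fold}, there is $\gamma\in\Gamma$ with $\gamma f(c)=c$. Hence $\gamma f\in\I_c\subseteq\Gamma$, and $f\in\Gamma$.
\end{proof}

\medskip\noindent
{\bf Final remark.} The results of this paper are confined to genus $2$. In genus $g\ge3$ the Torelli group is finitely generated \cite{johnson}, and the failure of finiteness appears in higher homology. Gaifullin has shown that the $k$th homology group is not finitely generated for $k=2g-3$ \cite{g1}. He has also shown that it is finitely generated for $k\le g-2$ \cite{g2} and for $(g,k)=(3,2)$ \cite{g3}. We do not settle any of the degrees in between. The complex of cycles has dimension $2g-3$, and Lemma~\ref{fold} folds only edge paths, so an extension of our argument to those degrees would need a new idea.

\begin{thebibliography}{99}

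\bibitem{bbm} M.~Bestvina, K.-U.~Bux and D.~Margalit, \emph{The dimension of the Torelli group}, J. Amer. Math. Soc. 23 (2010), 61--105.

\bibitem{fm} B.~Farb and D.~Margalit, \emph{A Primer on Mapping Class Groups}, Princeton University Press, 2012.

\bibitem{g1} A.~A.~Gaifullin, \emph{On infinitely generated homology of Torelli groups}, arXiv:1803.09311.

\bibitem{g2} A.~A.~Gaifullin, \emph{Finite generation, algebraicity, and representation stability for homology of Torelli groups}, arXiv:2606.13517.

\bibitem{g3} A.~A.~Gaifullin, \emph{Finite generation of the second homology group of the genus three Torelli group}, arXiv:2611.20353.

\bibitem{hm} A.~Hatcher and D.~Margalit, \emph{Generating the Torelli group}, Enseign. Math. 58 (2012), 165--188; arXiv:1110.0876.

\bibitem{irmer} I.~Irmer, \emph{Geometry of the homology curve complex}, arXiv:1107.3547.

\bibitem{johnson} D.~Johnson, \emph{The structure of the Torelli group I: A finite set of generators for $\mathcal I$}, Ann. of Math. 118 (1983), 423--442.

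\bibitem{mm} D.~McCullough and A.~Miller, \emph{The genus 2 Torelli group is not finitely generated}, Topology Appl. 22 (1986), 43--49.

\bibitem{mess} G.~Mess, \emph{The Torelli groups for genus 2 and 3 surfaces}, Topology 31 (1992), 775--790.

\bibitem{putman} A.~Putman, \emph{An infinite presentation of the Torelli group}, Geom. Funct. Anal. 19 (2009), 591--643.

\end{thebibliography}

\end{document}
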